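\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\kk}{\mathcal K}
\newcommand{\be}{\mathbb E}
\newcommand{\Si}{\mathfrak S}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathfrak t}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DEnd}{DEnd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Std}{Std}

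\begin{document}

\title{\bf Annihilators of tensor spaces and permutation modules for the $bt$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the annihilator in the braids and ties algebra $\E_n(q)$ of a tensor space with
any number of colours, of arbitrary ranks, over any commutative ring. We give a basis and an
irredundant set of generators, find the exact range of faithfulness, and prove the double
centralizer property. We then turn to the individual permutation modules $M(\bl)$. We show that
the annihilator of $M(\bl)$ is a cell ideal if and only if an explicit product of cyclotomic
polynomials is not a zero divisor in the ground ring. Over a field, the same condition is
equivalent to the double centralizer property. This classification appears to be new
already for Hecke algebras and symmetric groups.
\end{abstract}

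\noindent MSC2020: 20C08, 20C30, 20G43.

\section{Introduction}

The \emph{braids and ties algebra} $\E_n(q)$, or \emph{$bt$-algebra}, was defined by Aicardi and
Juyumaya \cite{AJ}. It is generated by braids $g_i$ and ties $e_i$, and it becomes the
Iwahori--Hecke algebra when all ties are set equal to $1$. Ryom-Hansen \cite{R1} let it act on a
tensor space $V^{\otimes n}$, where $V$ is a direct sum of $r$ free modules, which we call
\emph{colours}.

In \cite[Theorem 18]{R2} he found the kernel of this action under three assumptions. All colours
have the same rank $N$, the action is restricted to a summand $\E^\alpha_n(q)$ where $\alpha$ has
exactly $r$ parts, and the ground ring is $\mathbb Z[q,q^{-1}]$ or a field. The kernel is then a
\emph{cell ideal}. It is spanned by those elements $n_{\mathbf{st}}$ of the dual cellular basis
whose shape has a component with more than $N$ columns.

\medskip
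Our first aim is to remove all three assumptions. Let the colours have ranks
$N_1\ge\dots\ge N_r$, put $N_j=0$ for $j>r$, and let the ground ring be any commutative ring. We
show in Theorem \ref{tensor} that the annihilator of the whole of $V^{\otimes n}$ is spanned by
the $n_{\mathbf{st}}$ whose shape has, for some $j$, at least $j$ components with more than $N_j$
columns. We also show that $V^{\otimes n}$ has the double centralizer property. In Theorem
\ref{generators} we generate the annihilator by at most one element for each addable node of the
partition $(N_1,\dots,N_r)$. The action is faithful exactly when $N_j\ge\lfloor n/j\rfloor$ for
all $j$. So the least rank of a faithful $V$ is $n\log n+O(n)$, whereas equal ranks require $n^2$.

\medskip
Tensor space is a direct sum of permutation modules $M(\bl)$, indexed by multipartitions. One
would like to have the same description for each summand separately. This is false in general, and
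our main result says exactly when it is true. For a partition $\lambda$, let $D(\lambda)$ be the
finite set of integers $d\ge2$ that satisfy at least one of
\begin{equation}\label{D}
\text{(i) }\ \lambda_3\ge d,\qquad
\text{(ii) }\ \lambda_2\ge d\ \text{ and }\ d\nmid\lambda_1-\lambda_2+1,\qquad
\text{(iii) }\ \lambda_2>d\ge3 .
\end{equation}
Writing $\Phi_d$ for the cyclotomic polynomial, we set for $\bl=(\lambda^{(1)},\dots,\lambda^{(m)})$
\begin{equation}\label{delta}
\delta_\bl:=\prod_{d\,\in\, D(\lambda^{(1)})\cup\dots\cup D(\lambda^{(m)})}\Phi_d(q^2).
\end{equation}
Theorem \ref{main} states that \emph{the annihilator of $M(\bl)$ is a cell ideal if and only if
$\delta_\bl$ is not a zero divisor in the ground ring}. Over a field, $M(\bl)$ has the double
centralizer property if and only if $\delta_\bl\neq0$. In particular, the annihilator of the Young
permutation module $M^\lambda$ of a symmetric group is a cell ideal in every characteristic
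precisely for
\begin{equation}\label{list}
\lambda=(a,1^k),\qquad \lambda=(a,2,1^k)\ \text{ with $a$ odd},\qquad
\lambda=(a,3,1^k)\ \text{ with } a\equiv2 \pmod 6 .
\end{equation}

The closest earlier work concerns one colour, that is the Hecke algebra. H\"arterich \cite{Ha}
found the annihilator of tensor space. Doty and Nyman \cite{DN} proved that the annihilator of
$M^\lambda$ is a cell ideal over the generic ring and in the semisimple case, and showed by an
example that this may fail otherwise. Bowman, Doty and Martin \cite{BDM} treated the sums of hook
modules that arise from partition algebras. Donkin \cite{Do1,Do2} obtained the cell ideal and double
centralizer properties for sums of permutation modules whose shapes, together with their
coarsenings, form an upper set for dominance. For a single $M^\lambda$ his hypothesis holds only
when $\lambda$ is a hook. For the $bt$-algebra, Arcis and Espinoza \cite{AE} described the
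structure of the partition Temperley--Lieb quotient of \cite{Ju}. Lacabanne and Poulain d'Andecy
\cite{LP} related $\E_n(q)$ to centralizers of quantum groups, over a field and with colours of
equal rank.

\medskip
The layout is as follows. Section 2 fixes the notation. In Section 3 we write $\E_n(q)$ in terms
of Hecke algebras, in a variant of the isomorphism theorem of Espinoza and Ryom-Hansen \cite{ER}.
In Section 4 we treat sums of permutation modules over upper sets. This extends the results of
H\"arterich and Donkin to $\E_n(q)$, by a triangularity argument in the spirit of \cite{Ha,R2}.
Section 5 applies it to tensor space. Section 6 contains the classification. There we use quantum
$\mathfrak{sl}_2$ for sufficiency, and we prove necessity by dividing a symmetrizer by a power of a
cyclotomic polynomial.

\section{Notation and basic concepts}

Let $S:=\mathbb Z[q,q^{-1}]$. Unless otherwise stated, the ground ring is an arbitrary nonzero
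commutative $S$-algebra $R$. Modules are right modules, and $0$ counts as a zero divisor.

Put $[m]:=(q^m-q^{-m})/(q-q^{-1})$, and $\phi_d:=\Phi_d(q^2)$ for $d\ge2$. The $\phi_d$ are
squarefree and pairwise coprime in $S$. Up to powers of $q$ we have
\begin{equation}\label{binom}
[m]!=\prod_{d\ge2}\phi_d^{\lfloor m/d\rfloor},\qquad\qquad
\qb lc=\prod_{d:\ (c\bmod d)>(l\bmod d)}\phi_d .
\end{equation}
For a field $\kk$ over $S$, let $p\ge0$ be its characteristic and let $e$ be the least $m\ge2$
with $[m]=0$, or $e=\infty$ if there is none. The set $Z:=\{d\mid\phi_d=0\text{ in }\kk\}$ is empty
if $e=\infty$. Otherwise it is $\{e\}$ if $p=0$, and $\{e,ep,ep^2,\dots\}$ if $p>0$.

For a partition $\lambda$ we write $\lambda'$ for its conjugate, $\Std(\lambda)$ for its standard
tableaux and $\Si_\lambda$ for its Young subgroup. The dominance order is $\unlhd$. Let $\PP_n$ be the
set of multipartitions of $n$, up to reordering the components and deleting empty ones. We write
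$\bl\unlhd\bmu$ if the components can be numbered so that $|\lambda^{(s)}|=|\mu^{(s)}|$ and
$\lambda^{(s)}\unlhd\mu^{(s)}$ for all $s$. Since $\sum_i i\lambda_i$ decreases strictly as
$\lambda$ goes up in dominance, a rearrangement of $\bl$ that is componentwise below $\bl$ is
componentwise equal to it. In particular $\unlhd$ is a partial order. An \emph{upper set} is a
subset $\Gamma\subseteq\PP_n$ such that $\bmu\unrhd\bl\in\Gamma$ implies $\bmu\in\Gamma$.

\begin{defi}
The $bt$-algebra $\E=\E_n(q)$ is generated by $g_i,e_i$, $1\le i<n$, subject to
\begin{gather*}
e_ie_j=e_je_i,\qquad e_i^2=e_i,\qquad g_ie_i=e_ig_i,\qquad g_i^2=1+(q-q^{-1})e_ig_i,\\
g_ig_j=g_jg_i,\qquad g_ie_j=e_jg_i\qquad(|i-j|>1),\\
g_ig_jg_i=g_jg_ig_j,\qquad e_ig_jg_i=g_jg_ie_j,\qquad e_ie_jg_j=e_ig_je_i=g_je_ie_j\qquad(|i-j|=1).
\end{gather*}
\end{defi}

For $w\in\Si_n$ we define $g_w$ by a reduced expression. By \cite{R1,ER}, see
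\cite[Section 3]{R2}, there are orthogonal idempotents $\be_A$ with sum $1$, indexed by the set
partitions $A$ of $\{1,\dots,n\}$, with the following properties. We have $\be_Ag_w=g_w\be_{Aw}$. The
tie $e_i$ is the sum of the $\be_A$ for which $i$ and $i+1$ lie in one block of $A$. The elements
$\be_Ag_w$ form a basis of $\E$.

\medskip
Let $\bN=(N_1\ge\dots\ge N_r)$ be a partition, and put $N_j=0$ for $j>r$. Let $V=V_\bN$ be free on the
\emph{letters} $v_i^s$, where $1\le s\le r$ and $1\le i\le N_s$. We call $s$ the colour of $v^s_i$. The
\emph{words} of length $n$ form a basis of $V^{\otimes n}$. By \cite{R1}, $\E$ acts on it, with $e_k$
and $g_k$ acting on the places $k,k+1$. The tie acts as $1$ if the two colours agree and as $0$
otherwise. The braid acts by
\begin{equation}\label{action}
v_i^sv_j^t\longmapsto\begin{cases}
v_j^tv_i^s&\text{if } s\ne t,\text{ or if } s=t\text{ and }i<j,\\
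q\,v_i^sv_j^t&\text{if } s=t\text{ and }i=j,\\
v_j^tv_i^s+(q-q^{-1})v_i^sv_j^t&\text{if } s=t\text{ and }i>j .
\end{cases}
\end{equation}
For a multicomposition $\bl$ of $n$, the \emph{permutation module} $M(\bl)$ is the span of the words
in which $v_i^s$ occurs $\lambda_i^{(s)}$ times, cf.\ \cite[Theorem 17]{R2}. Let $\langle\ ,\ \rangle$
be the form for which the words are orthonormal. The generators are self-adjoint, so the adjoint of a
homomorphism between permutation modules is a homomorphism.

A module $M$ \emph{generates} $M'$ if $M'$ is spanned by images of homomorphisms $M\to M'$. We write
$\DEnd(M)$ for the centralizer of $\End_\E(M)$ in $\End_R(M)$. We say that $M$ has the \emph{double
centralizer property} if $\E\to\DEnd(M)$ is onto.

\medskip
With one colour the action factors through the Hecke algebra $\HH_k=\E_k(q)/(e_i-1)$, and we write
$M^\lambda$ for the permutation module. The module $M^{(1^k)}$ is the regular one. Let $*$ be the
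antiautomorphism of $\HH_k$ fixing the $g_i$, and put
\[
x_\lambda:=\sum_{w\in\Si_\lambda}q^{\ell(w)}g_w,\qquad
y_\lambda:=\sum_{w\in\Si_\lambda}(-q)^{-\ell(w)}g_w,\qquad
y_{\s\T}:=g_{w_\s}^*y_\lambda g_{w_\T}\quad(\s,\T\in\Std(\lambda)).
\]
Here $w_\T$ takes the tableau filled along the rows to $\T$. Let $v_\T\in M^\lambda$ be the word whose
$j$th letter is the row of $j$ in $\T$. We use three standard facts from \cite{DJ,Mu}, see also
\cite[Chapters 3 and 4]{Ma}.
\begin{itemize}
\item[(H1)] The $y_{\s\T}$ form a basis of $\HH_k$.
\item[(H2)] Reordering the parts of $\lambda$ does not change $M^\lambda$ up to isomorphism. Over a
field, $\Hom(M^\lambda,M^\mu)$ is spanned by specializations of homomorphisms defined over $S$.
\item[(H3)] For a partition $\lambda$, the module $M^\lambda$ is spanned by the $v_\T$ with
$\T\in\Std(\lambda)$, together with the images of the homomorphisms $M^\mu\to M^\lambda$ with
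$\mu\rhd\lambda$. This is part of Murphy's semistandard basis theorem.
\end{itemize}

\section{A basis for $\E_n(q)$}

For $\lambda\vdash k$, let $Y^\lambda\subseteq\HH_k$ be the span of the $y_{\s\T}$ with
$\s,\T\in\Std(\lambda')$. The following Lemma is a form of Murphy's duality between his two bases.

\begin{lem}\label{hecke}
{\rm(1)} For partitions $\lambda,\mu$ of $k$, we have $M^\mu Y^\lambda=0$ unless $\mu\unlhd\lambda$.

{\rm(2)} The map $h\mapsto(\langle v_\s h,v_\T\rangle)_{\s,\T\in\Std(\lambda)}$ is a bijection from
$Y^\lambda$ onto the square matrices over $R$ indexed by $\Std(\lambda)$.
\end{lem}

\begin{proof}
Cut a word into consecutive segments of lengths $\lambda'_1,\lambda'_2,\dots$. We claim that
\begin{equation}\label{repeat}
\text{$y_{\lambda'}$ kills every word with a repeated letter in some segment.}
\end{equation}
Since $g_iy_{\lambda'}=-q^{-1}y_{\lambda'}$ for $s_i\in\Si_{\lambda'}$, we may assume that each segment is
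weakly increasing. The word is then killed by a left factor $1-q^{-1}g_i$ of $y_{\lambda'}$. In a word
without such a repetition, the first $j$ letters of the alphabet occur at most
$\sum_c\min(j,\lambda'_c)=\lambda_1+\dots+\lambda_j$ times. This proves (1).

The map in (2) is between free modules of the same rank, so we may assume that $R$ is a field. List
the partitions of $k$ as $\lambda^1,\lambda^2,\dots$, with larger ones first. Let $F_i$ be the annihilator
of $M^{\lambda^1}\oplus\dots\oplus M^{\lambda^i}$. It is stable under $*$, the chain starts with
$F_0=\HH_k$, and it ends with $0$.

If $h\in F_{i-1}$, then $h$ and $h^*$ kill the images in (H3) for $\lambda=\lambda^i$. So the action of $h$
on $M^{\lambda^i}$ is determined by the matrix in (2), and $F_{i-1}/F_i$ embeds in the space of these
matrices. As $\sum_\lambda|\Std(\lambda)|^2=k!$, all these embeddings are onto. By (1) we have
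$\bigoplus_{j>i}Y^{\lambda^j}\subseteq F_i$, and the dimensions agree. Hence $Y^{\lambda^i}$ is a complement
to $F_i$ in $F_{i-1}$, which proves (2).
\end{proof}

For a set partition $A$ put $\HH_A:=\bigotimes_{I\in A}\HH_{|I|}$. An \emph{arrow} $\sigma:A\to B$ is a
size-preserving bijection between the blocks of two set partitions. It identifies $\HH_A$ with $\HH_B$.

A permutation $w$ with $Aw=B$ amounts to the arrow $\sigma:I\mapsto Iw$ together with permutations
$w_I\in\Si_{|I|}$, obtained by numbering $I$ and $Iw$ increasingly. We define $[h,\sigma]\in\E$, linearly in
$h\in\HH_A$, by
\[
\Big[\bigotimes_I g_{w_I},\,\sigma\Big]:=\be_Ag_w .
\]
Thus $\E=\bigoplus_{\sigma:A\to B}[\HH_A,\sigma]$, with each summand a copy of $\HH_A$.

Let $\bl$ have nonempty components $\lambda^{(1)},\dots,\lambda^{(m)}$. A \emph{colouring} of $A$ is a bijection
$f:A\to\{1,\dots,m\}$ with $|\lambda^{(f(I))}|=|I|$ for all $I$. Splitting each word into its subwords of one
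colour gives
\[
M(\bl)=\bigoplus_{A,f}M_f,\qquad M_f:=\bigotimes_{I\in A}M^{\lambda^{(f(I))}} .
\]

\begin{lem}\label{crossed}
For $\sigma:A\to B$ and $\tau:B'\to C$, the product $[h,\sigma][h',\tau]$ is $[h\,\sigma^{-1}(h'),\tau\circ\sigma]$
if $B=B'$, and zero otherwise. If $f$ is a colouring of $A$, then $[h,\sigma]$ acts on $M_f$ as $h$, followed by
the identification of $M_f$ with $M_{f\circ\sigma^{-1}}$. It kills the other summands of $M(\bl)$.
\end{lem}

\begin{proof}
The formula defines an associative product on $\E$ with identity $\sum_A\be_A=1$. So it suffices to compare it with
the true product when the left factor is $\be_Ag_w$ and the right factor is a generator. This is immediate for $e_i$.
For $g_i$, put $B=Aw$.

Suppose that $i$ and $i+1$ lie in different blocks of $B$. Then $g_i^2$ acts as $1$ on $\be_B$ and on $\be_{Bs_i}$, so
$\be_Ag_wg_i=\be_Ag_{ws_i}$. This agrees with the formula, since $s_i$ is increasing on every block of $B$.

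Suppose that $i$ and $i+1$ are the $j$th and $(j+1)$st elements of the block $Iw$. Then $\ell(ws_i)>\ell(w)$ if and
only if $\ell(w_Is_j)>\ell(w_I)$, and $g_i$ satisfies the Hecke relation on $\be_B$. Both products therefore multiply
$g_{w_I}$ by $g_j$ and leave the rest unchanged.

Finally, the stated action is a module structure for this product. By \eqref{action} it agrees with the given one on
the generators.
\end{proof}

Two consequences will be used without comment. Renumbering the colours gives isomorphic modules. Applying an
$\HH$-homomorphism $M^{\lambda^{(s)}}\to M^{\mu^{(s)}}$ to the subword of colour $s$, for each $s$, gives an
$\E$-homomorphism $M(\bl)\to M(\bmu)$. So by (H2) we may index the permutation modules by $\PP_n$.

A \emph{labelling} $L$ of $A$ assigns a partition $L(I)\vdash|I|$ to each block. These partitions form an element of
$\PP_n$, the \emph{class} of $L$. Put $Y^L:=\bigotimes_IY^{L(I)}\subseteq\HH_A$, and define
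\begin{equation}\label{ideals}
\Y(\bl):=\bigoplus_{\sigma:A\to B}\ \bigoplus_{L\text{ of class }\bl}[Y^L,\sigma],\qquad\qquad
\I(\Gamma):=\bigoplus_{\bl\notin\Gamma}\Y(\bl).
\end{equation}
By (H1) we have $\E=\bigoplus_{\bl\in\PP_n}\Y(\bl)$, and each $\Y(\bl)$ comes with an explicit basis.

Let us compare this with the dual cellular basis of \cite[Theorem 6]{R2}. An element $n_{\mathbf{st}}$ of shape
$(\bl\mid\bmu)$ has the form $g_{u^{-1}}\be_A\,y_\bl\,c\,g_{w}$. Here $A$ consists of consecutive intervals of sizes
$|\lambda^{(s)}|$, the permutations $u,w$ come from standard $\bl$-multitableaux, and $c$ is an integral combination
of elements $[1,\sigma]$, where $\sigma$ permutes blocks carrying equal components. By Lemma \ref{crossed}, this
element lies in $\Y(\bl')$, where $\bl'$ is the componentwise conjugate. Since the $n_{\mathbf{st}}$ form a basis of
$\E$, those of shapes $(\bl\mid\,\cdot\,)$ form a basis of $\Y(\bl')$. Thus $\I(\Gamma)$ is a cell ideal whenever
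$\Gamma$ is an upper set.

\section{Permutation modules}

Fix $\bl\in\PP_n$. Call a word of $M(\bl)$ \emph{standard} if each of its subwords of one colour is a $v_\T$ with $\T$
standard. Let $G$ be the group of permutations of the colours that fix $\bl$. It acts on $M(\bl)$ by
$\E$-automorphisms, and it permutes the standard words.

\begin{lem}\label{matrix}
{\rm(1)} We have $M(\bmu)\Y(\bl)=0$ unless $\bmu\unlhd\bl$.

{\rm(2)} The map $a\mapsto(\langle ua,v\rangle)_{u,v}$, where $u,v$ run over the standard words of $M(\bl)$, is a bijection
from $\Y(\bl)$ onto the $G$-invariant matrices.
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{hecke}(1) and Lemma \ref{crossed}.

For (2), divide the matrix into blocks according to the pairs of colourings $(f,f')$. Such a pair determines the labelling
$L:I\mapsto\lambda^{(f(I))}$ and the arrow $\sigma=f'^{-1}\circ f$. This gives a bijection from the $G$-orbits of pairs, which
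are free, to the pairs $(L,\sigma)$ in \eqref{ideals}.

If $M_fY^L\ne0$, then $\lambda^{(f(I))}\unlhd L(I)$ for all $I$. Both sides are arrangements of $\bl$, so equality holds for
all $I$. Hence $[Y^L,\sigma]$ contributes only to the blocks in the orbit corresponding to $(L,\sigma)$. On each of these we
apply a tensor product of the bijections of Lemma \ref{hecke}(2).
\end{proof}

Let $\Gamma_\bl:=\{\bmu\mid\bmu\unrhd\bl\}$. By the Lemma, $\I(\Gamma_\bl)$ annihilates $M(\bl)$, while $\Y(\bl)$ acts faithfully
on it. So $\I(\Gamma_\bl)$ is the largest cell ideal inside $\Ann M(\bl)$. The annihilator is therefore a cell ideal if and only
if it equals $\I(\Gamma_\bl)$.

\begin{teo}\label{upper}
Let $\Gamma\subseteq\PP_n$ be an upper set. Let $W$ be a finite direct sum of modules $M(\bl)$ with $\bl\in\Gamma$, and suppose that
$W$ generates $M(\bmu)$ for every $\bmu\in\Gamma$. Then $\Ann W=\I(\Gamma)$, and $W$ has the double centralizer property.
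\end{teo}

\begin{proof}
We first treat $W_0:=\bigoplus_{\bl\in\Gamma}M(\bl)$. By Lemma \ref{matrix}(1) it is killed by $\I(\Gamma)$. Let
$a=\sum_{\bl\in\Gamma}a_\bl$ be nonzero, with $a_\bl\in\Y(\bl)$, and choose $\bl$ maximal with $a_\bl\ne0$. Then $a$ acts on $M(\bl)$
as $a_\bl$, which is nonzero by Lemma \ref{matrix}(2). Hence $\Ann W_0=\I(\Gamma)$.

Now let $\psi\in\DEnd(W_0)$. It preserves every $M(\bl)$, and its adjoint also lies in $\DEnd(W_0)$. List $\Gamma$ with larger
elements first. Suppose that $\psi$ vanishes on all summands preceding $M(\bl)$. Then $\psi$ and its adjoint kill the images of all
homomorphisms $M(\bmu)\to M(\bl)$ with $\bmu\rhd\bl$. By (H3), these images and the standard words span $M(\bl)$. So the restriction of
$\psi$ to $M(\bl)$ is determined by its matrix on the standard words.

This matrix is $G$-invariant, so it is the matrix of some $a\in\Y(\bl)$. The element $a$ also vanishes on the preceding summands.
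Therefore $\psi-a$ vanishes on these and on $M(\bl)$. By induction, $\psi$ comes from $\E$.

The modules $W$ and $W_0$ generate each other, so they have the same annihilator. Taking adjoints, we see that each embeds in a direct sum
of copies of the other. By \cite[Lemma 14.1]{AF}, the restriction $\DEnd(M\oplus M')\to\DEnd(M)$ is bijective whenever $M$ generates and
cogenerates $M'$. Applying this twice to $W\oplus W_0$ gives the double centralizer property for $W$.
\end{proof}

\section{The tensor space module $V^{\otimes n}$}

For $\bl\in\PP_n$, let $l_1(\bl)\ge l_2(\bl)\ge\cdots$ be the numbers of rows of its components, followed by zeros. Put
\[
\Gamma(\bN):=\{\bl\in\PP_n\mid l_j(\bl)\le N_j\text{ for all }j\}.
\]

\begin{teo}\label{tensor}
For every $\bN$ and every ground ring, the annihilator of $V_\bN^{\otimes n}$ in $\E$ is $\I(\Gamma(\bN))$. It has a basis consisting of the
$n_{\mathbf{st}}$ of those shapes $(\bl\mid\bmu)$ in which, for some $j$, at least $j$ components of $\bl$ have more than $N_j$ columns.
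Moreover, $V_\bN^{\otimes n}$ has the double centralizer property.
\end{teo}

\begin{proof}
The module $V_\bN^{\otimes n}$ is the direct sum of the $M(\bl)$, over the multicompositions whose $s$th component has $N_s$ entries. The
corresponding elements of $\PP_n$ are those whose components can be assigned to distinct colours, with each component having at most as many
rows as the rank of its colour. These are exactly the elements of $\Gamma(\bN)$. The number of rows does not increase when we go up in
dominance, so $\Gamma(\bN)$ is an upper set. Now apply Theorem \ref{upper}.
\end{proof}

Taking $\bN=(N^r)$ and keeping only the shapes of one type $\alpha$ with $r$ parts, we recover \cite[Theorem 18]{R2}.

Suppose that $j\ge1$ and $k:=N_j+1$ satisfy $jk\le n$. Let $T_1,\dots,T_j$ be the first $j$ consecutive intervals of length $k$ in
$\{1,\dots,n\}$. Define
\[
\zeta_j:=\Big(\sum_A\be_A\Big)\sum_{w\in\Si_{T_1}\times\dots\times\Si_{T_j}}(-q)^{-\ell(w)}g_w,
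\]
where $A$ runs over the set partitions in which $T_1,\dots,T_j$ lie in $j$ distinct blocks. Let $J$ be the set of those $j$ with
$j(N_j+1)\le n$ for which $j=1$ or $N_{j-1}>N_j$.

\begin{teo}\label{generators}
The $\zeta_j$ with $j\in J$ generate the ideal $\Ann V_\bN^{\otimes n}$, and none of them can be omitted. The module $V_\bN^{\otimes n}$ is
faithful if and only if $N_j\ge\lfloor n/j\rfloor$ for all $j\ge 1$.
\end{teo}

\begin{proof}
Among any $j$ distinct colours there is one of rank at most $N_j<k$. So $\zeta_j$ annihilates $V_\bN^{\otimes n}$, by \eqref{repeat}.

Conversely, let $L$ be a labelling of $B$ whose class $\bl$ is not in $\Gamma(\bN)$. Let $j$ be minimal with $l_j(\bl)>N_j$. Then $j\in J$, because
$j(N_j+1)\le n$, and for $j>1$ we have $N_{j-1}\ge l_{j-1}(\bl)\ge l_j(\bl)>N_j$. There are $j$ blocks $I$ of $B$ for which $L(I)$ has at least $k$
rows. Choose an arrow $\sigma:B\to A$ taking them to blocks that contain $T_1,\dots,T_j$, respectively.

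The interval $T_a$ consists of the $k$ smallest elements of its block. Hence $[1,\sigma]\,\zeta_j\,[1,\sigma^{-1}]=[h,\mathrm{id}_B]$, where $h$ has the
factor $y_{(k,1,\dots,1)}$ at the $j$ chosen blocks and the factor $1$ elsewhere. At a chosen block this factor divides $y_{L(I)'}$. So every
$[Y^L,\tau]$ lies in the ideal generated by $\zeta_j$, and the $\zeta_j$ with $j\in J$ generate the annihilator.

If $j(N_j+1)\le n$, let $\bl_j\in\PP_n$ have exactly $j$ components, each with $N_j+1$ rows. Then $\bl_j\notin\Gamma(\bN)$, so the module is not faithful.
If there is no such $j$, then $J$ is empty and the module is faithful. This is the stated criterion.

Finally, let $j\in J$, and let $\bN^+$ be the partition obtained by adding $1$ to $N_j$. The $\zeta_i$ with $i\ne j$ annihilate $V_{\bN^+}^{\otimes n}$. But
$\Y(\bl_j)$ does not, since $\bl_j\in\Gamma(\bN^+)$. So $\zeta_j$ cannot be omitted.
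\end{proof}

\section{The annihilator of a single permutation module}

We begin with one colour and a field $\kk$. By \eqref{D} and the description of $Z$, we have $\delta_\lambda\ne0$ in $\kk$ if and only if one of the
following holds.
\begin{itemize}
\item[(a)] $\lambda_2<e$.
\item[(b)] $\lambda_3<\lambda_2=e$, and $e$ divides $\lambda_1+1$.
\item[(c)] $e=2\le\lambda_2$, $\lambda_3\le1$, and $\lambda_1-\lambda_2$ is odd. If $p>0$, then moreover either $\lambda_2<2p$, or $\lambda_2=2p$ and $2p$ divides
$\lambda_1+1$.
\end{itemize}
Indeed, for $e\ge3$ the condition $e\notin D(\lambda)$ means (a) or (b), and it forces $\lambda_2\le e$, so that no larger element of $Z$ lies in $D(\lambda)$.
For $e=2$, the conditions $2\notin D(\lambda)$ and $2p\notin D(\lambda)$ mean (a) or (c). If $p>0$ they force $\lambda_2\le 2p$.

\medskip
Fix $k$ and put $W_j:=M^{(k-j,j)}$. Then $\bigoplus_jW_j$ is the $k$th tensor power of the natural module for Lusztig's form of quantum $\mathfrak{sl}_2$. The
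divided powers $\sE^{(c)}:W_j\to W_{j-c}$ and $\sF^{(c)}:W_j\to W_{j+c}$ are $\HH_k$-homomorphisms, see \cite{Ji}, and \cite{DN} for conventions matching
\eqref{action}. They satisfy
\begin{equation}\label{sl2}
\sE^{(c')}\sE^{(c)}=\qb{c+c'}{c}\sE^{(c+c')},\qquad
\sE\sF-\sF\sE=[k-2j]\ \text{ on }W_j,\qquad
\sE^{(j)}\sF^{(j)}=\qb kj\ \text{ on }W_0 .
\end{equation}
The dual Weyl module $\nabla(m)$ has a weight basis $u_0,\dots,u_m$ with $\sE^{(c)}u_l=\qb lc u_{l-c}$. The standard exact sequences
$0\to\nabla(m-1)\to\nabla(m)\otimes\nabla(1)\to\nabla(m+1)\to0$ show that $\bigoplus_j W_j$ has a filtration with layers $\nabla(k-2i)$, in which $i=0$ occurs exactly
once. At $q=1$, the cokernel bound in the next proof is a weak form of Wilson's theorem on inclusion matrices \cite{Wi}.

\begin{lem}\label{tworow}
Let $1\le c\le b\le k/2$. Suppose that $\qb lc\ne0$ in $\kk$ for $c\le l<b$, and that $\qb bc$ or $\qb k{b-c}$ is nonzero. Then $W_b$ generates $W_{b-c}$.
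\end{lem}

\begin{proof}
A layer $\nabla(k-2i)$ contributes to $W_{b-c}$ only if $i\le b-c$. On such a layer, $\sE^{(c)}:W_b\to W_{b-c}$ is the map $u_{b-i}\mapsto\qb{b-i}c u_{b-c-i}$. So its
cokernel has dimension at most $1$, and it is zero if $\qb bc\neq0$.

Suppose that $\qb bc=0$. By \eqref{sl2}, the image of $\sE^{(c)}$ is then killed by $\sE^{(b-c)}$. The map $\sE^{(b)}:W_b\to W_0$ is onto, as one sees on the layer
$\nabla(k)$. So the image of $\sF^{(b-c)}\sE^{(b)}$ is $\sF^{(b-c)}W_0$. This is not killed by $\sE^{(b-c)}$, because $\qb k{b-c}\ne0$. The two images together span
$W_{b-c}$.
\end{proof}

\begin{lem}\label{sufficient}
If $\delta_\lambda\ne0$ in $\kk$, then $M^\lambda$ generates $M^\mu$ for every $\mu\unrhd\lambda$.
\end{lem}

\begin{proof}
Put $a=\lambda_1$, $b=\lambda_2$ and $k=a+b$. We may assume $b\ge1$. We first show that
\begin{equation}\label{move}
M^{(a,b)}\text{ generates }M^{(a+1,b-1)} .
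\end{equation}
We need the following observation: if $b\in Z$ and $b\mid k+1$, then $\qb kj\ne0$ for all $j<b$. Indeed, every $d\in Z$ divides $b$ or is a multiple of $b$. In the first
case $(k\bmod d)=d-1$, and in the second $(k\bmod d)\ge b-1$. So \eqref{binom} applies.

In cases (a) and (b), Lemma \ref{tworow} with $c=1$ now gives \eqref{move}. Consider case (c). By \eqref{binom}, $\qb l2$ is a product of factors $\phi_d$ with $3\le d\le l$,
so it is nonzero if $p=0$ or $l<2p$. Lemma \ref{tworow} with $c=2$, together with the observation when $b=2p$, shows that $W_b$ generates $W_{b-2}$. Since $k$ is odd and $e=2$,
we have $[k-2(b-1)]\ne0$. Hence $W_{b-1}=\sE W_b+\sF W_{b-2}$ by \eqref{sl2}, and \eqref{move} follows.

A permutation module is induced from the tensor product of the permutation modules for any two complementary sets of its rows. So generation is preserved when the same rows are
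adjoined to both modules. We argue by induction on $|\lambda|$, and for fixed size by downward induction on $\lambda$.

If $\mu_1=\lambda_1$, remove the first row of both partitions. What remains of $\lambda$ satisfies (a), since $\lambda_3<e$ in all three cases. So induction applies.

Suppose that $\mu_1>\lambda_1$. Let $j$ be the last row of $\lambda$ of length $b$, and let $\lambda^+$ be obtained by moving one node from row $j$ to row $1$. By \eqref{move},
$M^\lambda$ generates $M^{\lambda^+}$. The partition $\lambda^+$ satisfies (a) or (c), since in cases (b) and (c) we have $j=2$ and $\lambda_2^+=b-1$.

It remains to check that $\lambda^+\unlhd\mu$. If not, the first $l$ parts of $\lambda$ and of $\mu$ have the same sum, for some $2\le l<j$. As $\mu_1>\lambda_1$, this gives
$\mu_l<b$. Then $\mu_{l+1}<b=\lambda_{l+1}$, which contradicts $\mu\unrhd\lambda$. By induction, $M^{\lambda^+}$ generates $M^\mu$.
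\end{proof}

We now construct elements of the annihilator that lie outside the cell ideal.

\begin{lem}\label{necessary}
Let $d\in D(\lambda)$, let $\pi$ be a prime factor of $\phi_d$ in $S$, and let $\kk$ be the field of fractions of $S/(\pi)$. Over $\kk$, there are $h\in\HH_{|\lambda|}$ and
$\mu\unrhd\lambda$ such that $M^\lambda h=0$ and $M^\mu h\ne0$.
\end{lem}

\begin{proof}
Put $\omega(\nu):=\sum_i\lfloor\nu_i/d\rfloor$. Given $t\ge0$, write $\lambda=\rho+\kappa$ with $\rho_i=\min(\lambda_i,t)$. Thus $\kappa$ is $\lambda$ without its first $t$ columns. We
first choose $t$ so that some partition dominating $\kappa$ has a smaller value of $\omega$.

Suppose that there are $i<j$ with $\lambda_j\ge d$ and $\lambda_i-\lambda_j\not\equiv-1\pmod d$. This holds under (ii) of \eqref{D}. It also holds under (i), since
$\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$ and their sum cannot all be congruent to $-1$. Take $t=\lambda_j-d$. Then $\kappa_j=d$ and $\kappa_i\not\equiv-1$, so moving one node from row $j$
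to row $i$ lowers $\omega$.

In the remaining case, (iii) holds and $\lambda_1-\lambda_2\equiv-1$. Take $t=\lambda_2-d-1$. Then $\kappa_2=d+1$ and $\kappa_1\equiv0$. Since $d\ge3$, moving two nodes from row $2$ to row $1$
lowers $\omega$. In both cases, sorting the rows gives a partition that dominates $\kappa$.

Let $m=|\kappa|$, and let $c$ be the minimum of $\omega(\nu)$ over $\nu\unrhd\kappa$. So $c<\omega(\kappa)$. We work over the discrete valuation ring $\mathcal O=S_{(\pi)}$, whose residue field
is $\kk$. For a word $u\in M^\nu$ with $\operatorname{inv}(u)$ inversions, \eqref{action} gives
\[
u\,x_{(m)}=q^{\operatorname{inv}(u)}\Big(\sum_{w\in\Si_\nu}q^{2\ell(w)}\Big)\sum_{v}q^{\operatorname{inv}(v)}v ,
\]
where $v$ runs over the words of $M^\nu$. The bracket is $\prod_i[\nu_i]!$ up to a power of $q$. By \eqref{binom}, every matrix entry of $x_{(m)}$ on $M^\nu$ therefore has valuation exactly
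$\omega(\nu)$.

It follows that $\pi^{-c}x_{(m)}$ preserves the $\mathcal O$-module $\bigoplus_{\nu\unrhd\kappa}M^\nu$, and it commutes with all its $\HH_m$-endomorphisms. By Theorem \ref{upper} for one colour, it
acts as an element of $\HH_m$ defined over $\mathcal O$. Let $h_0$ be the reduction of that element modulo $\pi$. Over $\kk$ we have $M^\kappa h_0=0$, and $M^\nu h_0\ne0$ for some $\nu\unrhd\kappa$.

Now put $h:=y_{\rho'}\otimes h_0\in\HH_{|\rho|}\otimes\HH_m\subseteq\HH_{|\lambda|}$. Consider a word $uv$ of $M^\lambda$, where $u$ has length $|\rho|$ and $uy_{\rho'}\ne0$. By \eqref{repeat}, the letter $i$
occurs at most $t$ times in $u$, and hence at most $\rho_i$ times. Comparing lengths, it occurs exactly $\rho_i$ times. So $v\in M^\kappa$ and $vh_0=0$. Thus $M^\lambda h=0$.

On the other hand, $\mu:=\rho+\nu$ dominates $\lambda$, and $M^\mu$ contains $M^\rho\otimes M^\nu$. The element $h$ is nonzero on this subspace, since $M^\rho y_{\rho'}\ne0$ by Lemma \ref{hecke}(2).
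\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $\bl\in\PP_n$, and let $\delta_\bl$ be as in \eqref{delta}.
\begin{itemize}
\item[\rm(1)] Over any ground ring $R$, we have $\Ann M(\bl)=\I(\Gamma_\bl)$ if and only if $\delta_\bl$ is not a zero divisor in $R$.
\item[\rm(2)] If $\delta_\bl$ is a unit in $R$, then $M(\bl)$ has the double centralizer property. If $R$ is a field, the converse holds as well.
\end{itemize}
\end{teo}

\begin{proof}
Write $\delta=\delta_\bl$.

\emph{Step 1: $\delta$ is a unit in $R$.} Let $\mu\unrhd\lambda^{(s)}$. By Lemma \ref{sufficient} and (H2), the images of the homomorphisms $M^{\lambda^{(s)}}\to M^\mu$ defined over $S$ span $M^\mu$ modulo every
maximal ideal of $R$. So they span $M^\mu$. Applying such homomorphisms colour by colour, we see that $M(\bl)$ generates every $M(\bmu)$ with $\bmu\unrhd\bl$. Theorem \ref{upper} now gives
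$\Ann M(\bl)=\I(\Gamma_\bl)$ and the double centralizer property.

\emph{Step 2: $R$ is the field of fractions of $S/(\pi)$, for a prime factor $\pi$ of $\delta$.} Number the colours so that $\pi\mid\phi_d$ with $d\in D(\lambda^{(1)})$. Let $h\in\HH_k$ be given by Lemma \ref{necessary}
for $\lambda^{(1)}$. Other components may have the same size $k$, and we must take them into account. Let $X$ be the set of colours $s$ such that $|\lambda^{(s)}|=k$ and $M^\nu h\ne0$ for some
$\nu\unrhd\lambda^{(s)}$. Then $1\in X$.

Fix a colouring $f_0$ of a set partition $A$. Let $a:=[\bigotimes_Ih_I,\mathrm{id}_A]$, where $h_I=h$ if $f_0(I)\in X$ and $h_I=1$ otherwise. If $M_fa\ne0$, then $f$ maps $f_0^{-1}(X)$ into the set of colours $s$ with
$M^{\lambda^{(s)}}h\ne0$. That set is contained in $X\setminus\{1\}$, which contradicts the injectivity of $f$. So $a$ annihilates $M(\bl)$.

By the definition of $X$, however, $a$ acts nontrivially on some $M(\bmu)$ with $\bmu\unrhd\bl$. Hence $a\notin\I(\Gamma_\bl)$.

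\emph{Step 3: proof of (1).} Let $Q$ be the matrix over $S$ of the action map $\bigoplus_{\bmu\unrhd\bl}\Y(\bmu)\to\End_S(M(\bl))$, and let $N$ be the rank of its domain. Then $\Ann M(\bl)=\I(\Gamma_\bl)$ over $R$ if and only if
$Q$ is injective over $R$. Let $\mathfrak d\subseteq S$ be the ideal generated by the $N\times N$ minors of $Q$.

By Step 1, applied to residue fields, every prime ideal containing $\mathfrak d$ contains $\delta$. So $\mathfrak d$ contains a power of $\delta$. By Step 2, $\mathfrak d\subseteq(\pi)$ for every prime factor $\pi$ of $\delta$.
Since $\delta$ is squarefree, $\mathfrak d\subseteq(\delta)$. By McCoy's theorem \cite{Mc}, $Q$ is injective over $R$ if and only if no nonzero element of $R$ is annihilated by $\mathfrak d$. By the two inclusions, this holds if
and only if $\delta$ is not a zero divisor.

\emph{Step 4: $R$ is a field and $\delta=0$.} We use semicontinuity, as in \cite[Lemma 3.5]{Do1}. Fix a colouring $f$ of $A$. Since $M_f$ generates $M(\bl)$ under the action of $\E$, an endomorphism of $M(\bl)$ is determined by its
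restriction to $M_f$. This restriction lies in $\bigoplus_{f'}\Hom_{\HH_A}(M_f,M_{f'})$, where $f'$ runs over the colourings of $A$. By (H2), that space is spanned by restrictions of endomorphisms defined over $S$, namely the
colourwise homomorphisms composed with renumberings of the colours.

So $\DEnd(M(\bl))$ is the solution space of a linear system with coefficients in $S$. Over $\mathbb Q(q)$ the solutions include the image of $\E$, which has dimension $N$ by (1). Hence $\dim_R\DEnd(M(\bl))\ge N$. But by (1) the
image of $\E$ over $R$ has dimension less than $N$.
\end{proof}

The case of one colour gives the classification for Hecke algebras, and at $q=1$ for symmetric groups.

\begin{coro}
Over a field, the annihilator of $M^\lambda$ is a cell ideal if and only if $M^\lambda$ has the double centralizer property, and this happens if and only if one of {\rm(a), (b), (c)} holds. It happens for all fields and all $q$ if and
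only if $\lambda$ is in the list \eqref{list}. The same list results if we allow only $q=1$.
\end{coro}

\begin{proof}
The first statement is Theorem \ref{main}. If $\lambda_3\ge2$ then $2\in D(\lambda)$, and if $\lambda_2\ge4$ then $3\in D(\lambda)$. Otherwise $D(\lambda)$ consists of those $d\in\{2,3\}$ with $d\le\lambda_2$ and
$d\nmid\lambda_1-\lambda_2+1$. So $D(\lambda)$ is empty exactly for the partitions in \eqref{list}. When it is not empty it contains $2$ or $3$, and then $\delta_\lambda$ vanishes at $q=1$ in that characteristic.
\end{proof}

For arbitrary sums we obtain the optimal replacement for semisimplicity, which is the hypothesis on the field in \cite{DN}.

\begin{coro}\label{sums}
Let $\Pi\subseteq\PP_n$, and let $\overline\Pi$ be the upper set that it generates. If no $\delta_\bl$ with $\bl\in\Pi$ is a zero divisor, then
\[
\Ann\bigoplus_{\bl\in\Pi}M(\bl)=\I(\overline\Pi).
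\]
Over $S$ this holds for every $\Pi$. Over a field, the equality holds for every $\Pi\subseteq\PP_n$ if and only if $e>n/2$.
\end{coro}

\begin{proof}
The first statement follows from Theorem \ref{main}, since $\bigcap_{\bl\in\Pi}\I(\Gamma_\bl)=\I(\overline\Pi)$. Every $d\in D(\lambda)$ satisfies $d\le\lambda_2\le|\lambda|/2$. So all $\delta_\bl$ are nonzero when $e>n/2$. If $2e\le n$, then
$\delta_\bl=0$ for $\bl=((e,e),(1),\dots,(1))$.
\end{proof}

\noindent{\bf Remark.}
For $\bN=(2^n)$ and $n\ge3$ we have $J=\{1\}$ and $\zeta_1=e_1e_2\,y_{(3,1,\dots,1)}$. The quotient by this element is the partition Temperley--Lieb algebra of \cite{Ju}, as in \cite{R2}. So Theorem \ref{tensor} identifies that algebra with
$\DEnd(V_\bN^{\otimes n})$ over every commutative ring.

\medskip
\noindent{\bf Remark.}
Two questions are not settled here. When $\delta_\bl$ is a zero divisor, we show that $\Ann M(\bl)$ is larger than the cell ideal, but we do not give a basis for it. For a given sum of several permutation modules, Theorem \ref{upper} and
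Corollary \ref{sums} give two sufficient conditions for the annihilator to be $\I(\overline\Pi)$. We do not know a common generalization of them that is also necessary.

\end{document}
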